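\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\W}{\mathcal W}
\newcommand{\sL}{\mathsf L}
\newcommand{\sM}{\mathsf M}
\newcommand{\sN}{\mathsf N}
\newcommand{\rs}{\mathrm s}
\newcommand{\rf}{\mathrm f}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Symmetry and linear stability in the Caffarelli-Kohn-Nirenberg inequality for three-dimensional spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Caffarelli-Kohn-Nirenberg inequality for spinors on $\R^3$ is a Hardy-Sobolev inequality with a non-abelian vector potential of Aharonov-Bohm type. For every exponent $2<p\le4$ we determine its symmetry range completely: the symmetric spinors are optimal if and only if they are linearly stable. They are then the only optimizers, including at the two thresholds. For these exponents, this solves a problem of Dolbeault, Esteban, Frank and Loss. For $4<p<6$ we locate the thresholds in short explicit intervals. The proof combines Kato inequalities on the sphere, which are exact on the critical mode, with a change of variable adapted to the competing spinor.
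\end{abstract}

\section{Introduction and main results}

A symmetric critical point of a functional can be a minimizer only if it is linearly stable. Whether this local condition is also sufficient is a global question. For the scalar Caffarelli-Kohn-Nirenberg inequalities it is: the instability range found in \cite{CW,FS} is exactly the range of symmetry breaking \cite{DEL}. The proof uses a nonlinear flow acting on positive functions.

The situation is different when the unknown has a phase. For the Hardy-Sobolev inequality with an Aharonov-Bohm field in the plane, D.~Bonheure, J.~Dolbeault, M.J.~Esteban, A.~Laptev and M.~Loss \cite{BDELL} obtained a symmetry range and a symmetry breaking range, separated by a small gap. The unstable mode couples the phase to the modulus and is not known explicitly, so there is no formula on which a sharp argument could be modelled. The planar problem is the two-dimensional case of an inequality for spinors \cite{DFW}. In three dimensions the phase takes its values in $\mathrm{SU}(2)$, and it can no longer be eliminated by an integration on circles as in \cite{BDELL}.

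\medskip This paper deals with the three-dimensional inequality
\begin{equation}\label{SCKN}
\int_{\R^3}\frac{|\sigma\cdot\nabla\psi|^2}{|x|^{2\alpha}}\,dx\ge\mathcal C_{\alpha,p}\left(\int_{\R^3}\frac{|\psi|^p}{|x|^{\beta p}}\,dx\right)^{2/p},\qquad\beta=\alpha-\frac12+\frac3p\,,
\end{equation}
studied by J.~Dolbeault, M.J.~Esteban, R.L.~Frank and M.~Loss in \cite{DEFL}. Here $2<p<6$, $\sigma$ is the vector of Pauli matrices, $\mathcal C_{\alpha,p}$ is the optimal constant, and $\psi$ belongs to the completion of $C_c^\infty(\R^3\setminus\{0\},\C^2)$ for the left-hand side. The problem is invariant under $\alpha\mapsto-1-\alpha$, and the constant vanishes for $\alpha=\frac12,\frac32,\dots$ (see \cite{DEFL}). We therefore assume that $\alpha\ge-\frac12$ and exclude these values. Throughout the paper,
\[
b:=\frac12-\alpha\,,\qquad n:=\frac2{p-2}\,,\qquad N:=\frac{2p}{p-2}=2n+2\,.
\]
A spinor is \emph{symmetric} if it has the form $f(|x|)\,\chi$ or $f(|x|)\,(\sigma\cdot x)\,\chi$ with $\chi\in\C^2$. The optimal constant in this class is
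\[
\mathcal C^\star_{\alpha,p}=\frac p2\,|b|^{1+\frac2p}\left(\frac{4\,\pi^{3/2}\,n\,\Gamma(n+1)}{\Gamma(n+\frac32)}\right)^{1-\frac2p},
\quad\text{achieved by}\quad
\psi_\star(x)=\big(1+|x|^{(p-2)\,b}\big)^{-n}\chi\,.
\]

It is shown in \cite{DEFL} that symmetry holds between two thresholds in $\alpha$, and bounds on them are given. For $p=4$, these bounds give symmetry if $-0.118<\alpha<\frac12$, and symmetry breaking if $\alpha<-0.336$ or $\alpha>0.869$. For $p\ge4$ they give no symmetry range above $\frac12$. Two problems are left open there: to describe the symmetry range completely, and to decide whether all optimizers are symmetric at the thresholds.

The linear stability of $\psi_\star$ is governed by the operator
\[
\mathsf H_{\alpha,p}:=-\frac{d^2}{ds^2}+\frac{n^2}{b^2}\begin{pmatrix}(1+b)^2&0\\0&(2-b)^2\end{pmatrix}-\frac{n+1}{\cosh^2s}\left[n\,\mathrm{Id}+\frac23\begin{pmatrix}2&\sqrt2\\\sqrt2&1\end{pmatrix}\right]
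\]
on $\mathrm L^2(\R,\R^2)$. Its lowest eigenvalue is continuous and strictly decreasing in $|b|$, both for $0<b\le1$ and for $-\frac12\le b<0$. It is positive for small $|b|$. It is negative for $b=1$ and for $b\le-\frac12$, as one sees by putting $\sech^ns$ in one component. Hence it vanishes at exactly two points,
\[
\alpha_-(p)\in(-\tfrac12,\tfrac12)\quad\text{and}\quad\alpha_+(p)\in(\tfrac12,1)\,,
\]
and $\mathsf H_{\alpha,p}\ge0$ if and only if $\alpha_-(p)\le\alpha\le\alpha_+(p)$. Our main result solves both problems for $p\le4$.

\begin{theorem}[The optimal symmetry range]\label{T1}
Let $2<p\le4$. If $\alpha_-(p)\le\alpha\le\alpha_+(p)$, then $\mathcal C_{\alpha,p}=\mathcal C^\star_{\alpha,p}$, and the only optimizers of \eqref{SCKN} are the spinors $\psi_\star$ and their dilations. For all other $\alpha$, the spinor $\psi_\star$ is linearly unstable and $\mathcal C_{\alpha,p}<\mathcal C^\star_{\alpha,p}$.
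\end{theorem}

We have not been able to prove this equivalence for $4<p<6$. In that range we have the following explicit bounds.

\begin{theorem}[Explicit ranges]\label{T2}
Let $2<p<6$. Then $\mathcal C_{\alpha,p}=\mathcal C^\star_{\alpha,p}$ if
\begin{equation}\label{sym}
\frac12-\frac{32}{p^2+28}\le\alpha\le\frac12+\frac2{p+2}\,.
\end{equation}
If $\alpha\notin[\alpha_-(p),\alpha_+(p)]$, then $\psi_\star$ is linearly unstable and $\mathcal C_{\alpha,p}<\mathcal C^\star_{\alpha,p}$. This is the case if
\begin{equation}\label{break}
(p^2-4)\,b^2>8-32\,\alpha^2\left(2+2\alpha+\frac{(p-2)^3\,b^2}{4\,(3p-2)}\right)^{-1}.
\end{equation}
\end{theorem}

For instance, $-0.251<\alpha_-(4)<-0.227$ and $0.833<\alpha_+(4)<0.867$. Numerically, for $4<p<6$, the two intervals left undecided by \eqref{sym} and \eqref{break} have length less than $0.04$.

As in \cite{BDELL}, there is a dual statement of Keller-Lieb-Thirring type. In terms of $\Psi=|x|^{-\alpha}\psi$, the left-hand side of \eqref{SCKN} is the quadratic form of
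\[
\mathcal P_\alpha:=(-i\nabla-\mathbf A)^2-\frac{\alpha\,(\alpha+1)}{|x|^2}\,,\qquad\mathbf A(x)=\alpha\,\frac{\sigma\wedge x}{|x|^2}\,.
\]

\begin{corollary}[Optimal potentials]\label{C3}
Let $r\ge2$ and $p=2r/(r-1)$. The inequality $\mathcal P_\alpha\ge V$ holds for all scalar potentials $V$ with $\int_{\R^3}|V|^r|x|^{2r-3}dx\le(\mathcal C^\star_{\alpha,p})^r$ if and only if $\alpha_-(p)\le\alpha\le\alpha_+(p)$. In that case, every such $V$ for which $\mathcal P_\alpha-V$ has a zero mode of finite energy is radial.
\end{corollary}

Let us outline the proof of Theorem \ref{T1}. We work at a threshold, where $\mathsf H_{\alpha,p}$ has a zero mode. Its logarithmic derivatives are used to complete squares in the radial kinetic energy. They are evaluated at a new radial variable, defined by the cumulated $\mathrm L^p$ mass of the competitor; a cumulated mass was used as a variable, in one dimension, by R.~Benguria and M.~Loss \cite{BL}. This reduces \eqref{SCKN} to a family of inequalities on $\Sp$. There we pass from the spinor to its modulus by Kato inequalities that lose nothing, to second order, along the zero mode. The zero mode is never computed: differential inequalities for it are enough.

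Section \ref{S2} contains the inequalities on the sphere, and Section \ref{S3} the proofs of the main results. The estimates on the zero mode are proved in the Appendix.

\section{Preliminary results}\label{S2}

\subsection{The spin-orbit operator and the cylinder}

On $\Sp$ we use the uniform probability measure $d\omega$, and $\|\cdot\|_r$ is the corresponding $\mathrm L^r$ norm. Let $L=-i\,\omega\wedge\nabla$ and $K=\sigma\cdot L$. We recall from \cite{DEFL} that
\[
\sigma\cdot\nabla=(\sigma\cdot\omega)\,\big(\partial_{|x|}-|x|^{-1}K\big)\,,\qquad K^2+K=L^2=-\Delta_{\Sp}\,.
\]
The eigenvalues of $K$ are the integers $k\ne-1$. The eigenspinors are spherical harmonics of degree $\ell$, where $k=\ell$ or $k=-\ell-1$. We write $\phi=\sum_k\phi_k$ for the associated decomposition, and $\ell$ always denotes the degree attached to $k$. The indices $+$ and $-$ stand for $k=1$ and $k=-2$, the two modes of degree one. We also set
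\[
\ell^+:=\tfrac13\,(2\ell+k)\ge0\,,\qquad\ell^-:=\tfrac13\,(\ell-k)\ge0\,,
\]
so that $\ell^++\ell^-=\ell$ and $\ell^+-2\ell^-=k$.

The Emden-Fowler transformation $\psi(x)=|x|^{-b}\phi(s,\omega)$, $s=\frac{|b|}n\log|x|$, turns \eqref{SCKN} into the minimization on $\mathrm H^1(\R\times\Sp,\C^2)$, at fixed $\mathrm L^p$ norm, of
\begin{equation}\label{E}
\mathcal E[\phi]:=\sum_k\int_\R\Big(\|\partial_s\phi_k\|_2^2+(n^2+\lambda_k)\,\|\phi_k\|_2^2\Big)\,ds\,,\qquad\lambda_k:=\frac{n^2}{b^2}\,\big(\ell(\ell+1)-2\alpha k\big)\,.
\end{equation}
Notice that $\lambda_k=\Lambda(d_k)$, where $\Lambda(t):=t\,(t+2n)$ and $d_k:=n\,(|1+k/b|-1)$. The spinor $\psi_\star$ becomes a multiple of $u_\star\chi$, where $u_\star=\sech^ns$. With $z:=\tanh s$, we have $u_\star^{p-2}=z'=1-z^2$ and
\begin{equation}\label{EL}
-u_\star''+n^2u_\star=n\,(n+1)\,u_\star^{p-1}\,.
\end{equation}

\subsection{Kato inequalities on the sphere}

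For a nonzero function $u\ge0$ in $\mathrm H^1(\Sp)$, with spherical harmonic components $u_\ell$, and for $0\le\theta<1$, let
\[
\D[u]:=\sum_\ell\ell\,\|u_\ell\|_2^2\,,\qquad\I_\theta[u]:=\frac12\int_{\Sp}\frac{u^2\,|\nabla u|^2}{(1-\theta)\,u^2+\theta\,\|u\|_2^2}\,d\omega\,.
\]
Recall that $\D[u]$ is the minimum of $\frac1{4\pi}\int_B|\nabla U|^2dx$ over the extensions $U$ of $u$ to the unit ball $B$. In this subsection $\phi\in\mathrm H^1(\Sp,\C^2)\setminus\{0\}$, $u=|\phi|$, and $\kappa_\pm$ are positive numbers such that
\begin{equation}\label{adm}
\frac{c_+}{\kappa_+}+\frac{c_-}{\kappa_-}=1\,,\qquad\text{where}\quad c_+:=\frac23\,,\quad c_-:=\frac13\,.
\end{equation}
Equivalently, $1/\kappa_+=1+\delta$ and $1/\kappa_-=1-2\delta$ for some $\delta\in(-1,\frac12)$.

We identify $\C^2$ with $\R^4$. For a real linear map $\sL:\R^3\to\C^2$, we denote by $|\sL|$ the Hilbert-Schmidt norm and by $\|\sL\|$ the operator norm. The formula $\sL^-e_i=\frac13\sigma_i\sum_j\sigma_j\sL e_j$ defines an orthogonal decomposition $\sL=\sL^++\sL^-$. Let
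\[
\W_\delta(\sL):=\frac{|\sL^+|^2}{1+\delta}+\frac{|\sL^-|^2}{1-2\delta}\,.
\]
The first assertion of the next lemma is a form of the classical refined Kato inequality; see \cite{CGH}.

\begin{lemma}\label{Lmat}
Let $\delta,\delta_1\in(-1,\frac12)$. Then $\|\sL\|^2\le\W_\delta(\sL)$. If $0<\tau<1$ and $|\delta-(1-\tau)\,\delta_1|\le\tau$, then
\[
\min_{\sM}\left(\frac{\W_{\delta_1}(\sL-\sM)}{1-\tau}+\frac{\|\sM\|^2}\tau\right)\le\W_\delta(\sL)\,.
\]
\end{lemma}

\begin{proof}
We compare the transforms $F^*(\sN)=\sup_{\sL}\,(2\langle\sN,\sL\rangle-F(\sL))$ of these convex functions. We have $\W_\delta^*=|\sN|^2+\delta\,X$ with $X=|\sN|^2-3\,|\sN^-|^2$. Take a singular value decomposition $\sN=\sum_is_i\,g_i\otimes e_i$. Then $3\,|\sN^-|^2=|\sum_is_i\,(\sigma\cdot e_i)\,g_i|^2$, so $|X|\le\sum_{i\ne j}s_is_j$. The transform of $\|\cdot\|^2$ is $(\sum_is_i)^2\ge|\sN|^2+|X|$, which gives the first assertion. The transform of the minimum is the sum of the transforms of its two terms. It is therefore at least $|\sN|^2+(1-\tau)\,\delta_1X+\tau\,|X|\ge\W_\delta^*$.
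\end{proof}

\begin{lemma}\label{Lball}
Under \eqref{adm}, we have $\D[u]\le\sum_k(\ell^+\kappa_++\ell^-\kappa_-)\,\|\phi_k\|_2^2$.
\end{lemma}

\begin{proof}
Let $\Phi=\sum_k|x|^\ell\phi_k$ be the harmonic extension of $\phi$. Then $\frac1{4\pi}\int_B|\nabla\Phi|^2=\sum_k\ell\,\|\phi_k\|_2^2$. Moreover $\sigma\cdot\nabla\Phi=(\sigma\cdot\omega)\sum_k(\ell-k)\,|x|^{\ell-1}\phi_k$, and $\ell-k$ is $0$ or $2\ell+1$. Hence $\frac1{4\pi}\int_B|(\nabla\Phi)^\pm|^2=\sum_k\ell^\pm\|\phi_k\|_2^2$. We conclude by integrating $|\nabla|\Phi||^2\le\|\nabla\Phi\|^2\le\W_\delta(\nabla\Phi)$.
\end{proof}

We also need estimates of $\mathrm H^1$ type. There is one for each sign of $\delta$. The first one takes the place of the estimate on the circle that is used in \cite{BDELL}.

\begin{lemma}\label{LI}
Let $0<\vartheta<1$, $1/\kappa_+=1-\vartheta$, $1/\kappa_-=1+2\vartheta$ and $\nu:=(1-\vartheta)(1+2\vartheta)/(1+\vartheta)$. Then
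\begin{equation}\label{KI}
\I_{\vartheta^2}[u]\le\sum_k\left(\ell^+\kappa_++\ell^-\kappa_-+\frac{\ell(\ell-1)}{2\nu}\right)\|\phi_k\|_2^2\,.
\end{equation}
Moreover, for $|\alpha|\le\frac12$,
\begin{equation}\label{Kcrude}
\langle\phi,(L^2-2\alpha K)\,\phi\rangle\ge(1-4\alpha^2)\,\|\nabla u\|_2^2\,.
\end{equation}
\end{lemma}

\begin{proof}
The image of a smooth spinor is a null set in $\R^4$, so smooth spinors without zeros are dense. We may thus assume that $\phi=u\,g$ with $u>0$ and $|g|=1$, both smooth.

In a local orthonormal frame, $K=E_1\nabla_1+E_2\nabla_2$, where $E_1$ and $E_2$ are anticommuting, anti-Hermitian, unitary matrices. With $E_3=E_1E_2$, the spinors $g,E_1g,E_2g,E_3g$ form a real orthonormal basis. Writing $\nabla_ig=\sum_j\Omega_{ij}E_jg$, we get
\[
Kg=(T+Z_1E_1+Z_2E_2+T'E_3)\,g\,,\qquad|\nabla g|^2=\tfrac12\,(T^2+T'^2)+Q+|Z|^2\,,
\]
where $T=-\Omega_{11}-\Omega_{22}$, $T'=\Omega_{12}-\Omega_{21}$, $Z=(\Omega_{23},-\Omega_{13})$ and $Q\ge0$. Therefore
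\begin{equation}\label{polar}
\langle\phi,(L^2+2AK)\,\phi\rangle=\int_{\Sp}\Big(|\nabla u|^2+u^2\big(\tfrac12\,(T^2+T'^2)+Q+|Z|^2+2AT\big)\Big)\,d\omega
\end{equation}
for every $A\in\R$. Testing $K^2+K-L^2=0$ on $\sqrt F\,g$, for a smooth function $F>0$, gives
\begin{equation}\label{null}
0=\int_{\Sp}\Big(F\,\big(\tfrac12\,(T^2+T'^2)-Q+T\big)+\nabla F\cdot Z\Big)\,d\omega\,.
\end{equation}
To obtain \eqref{Kcrude}, take $A=-\alpha$ and $F=u^2$, add $2\alpha$ times \eqref{null} to \eqref{polar}, and minimize over $Z$.

For \eqref{KI}, take $A=\vartheta/(1+\vartheta)$ and $R=\sqrt{u^2+c^2}$. By continuity, we can choose $c>0$ such that $c=\vartheta\bar R$, where $\bar R$ is the mean of $R$. Subtract from \eqref{polar} the identity \eqref{null} with $F=2c\,(R-c)$. Since $u^2-F=(R-c)^2$ and $2Au^2-F=2A\,(R-c)(R-\bar R)$, the resulting integrand is at least
\[
|\nabla u|^2+u^2|Z|^2-2c\,\nabla R\cdot Z+\tfrac12\,(R-c)^2T^2+2A\,(R-c)(R-\bar R)\,T\ge|\nabla R|^2-2A^2(R-\bar R)^2\,.
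\]
Here we minimized over $Z$ and $T$ and used $u\nabla u=R\nabla R$. By Poincar\'e's inequality,
\[
\langle\phi,(L^2+2AK)\,\phi\rangle\ge(1-A^2)\,\|\nabla R\|_2^2\,.
\]
From $c^2\le\vartheta^2(\|u\|_2^2+c^2)$ we infer that $\|\nabla R\|_2^2\ge2\,(1-\vartheta^2)\,\I_{\vartheta^2}[u]$. Finally, $(1-A^2)(1-\vartheta^2)=\nu$ and $(\ell+Ak)/\nu=\ell^+\kappa_++\ell^-\kappa_-$.
\end{proof}

\begin{lemma}\label{LII}
Assume \eqref{adm} with $\kappa_+\le1$, and let $\mathcal K:=\kappa_+\|\phi_+\|_2^2+\kappa_-\|\phi_-\|_2^2$. Then
\[
\D[u]\le\mathcal K+\sum_{k:\,\ell\ge2}(2\ell-k)\,\|\phi_k\|_2^2\,,\qquad\I_{1/2}[u]\le\mathcal K+\sum_{k:\,\ell\ge2}\big(\ell^2+\ell+\tfrac54\big)\,\|\phi_k\|_2^2\,.
\]
\end{lemma}

\begin{proof}
Write $\phi_++\phi_-=\sL\omega$, so that $\mathcal K=\frac13\W_\delta(\sL)$ with $0\le\delta<\frac12$. For any constant $\sM$, the harmonic extension satisfies $|\nabla|\Phi||^2\le\frac43\W_{1/3}(\nabla\Phi-\sM)+4\,\|\sM\|^2$. We integrate this as in Lemma \ref{Lball} and use $\ell^++4\ell^-=2\ell-k$. Lemma \ref{Lmat} with $\delta_1=\frac13$ and $\tau=\frac14$ then gives the first inequality.

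For the second one, let $\sM$ minimize $|\sL-\sM|^2+\|\sM\|^2$. By Lemma \ref{Lmat} with $\delta_1=0$ and $\tau=\frac12$, the minimum is at most $\frac32\mathcal K$. The map $\sM$ is obtained by truncating the singular values of $\sL$, so $\sM^T\sL$ is symmetric and non-negative. Optimality under rescaling of $\sM$ gives $\|\sM\|^2=\langle\sL-\sM,\sM\rangle\le\frac14|\sL|^2$.

Normalize $\|u\|_2=1$. Let $y_0$, $y_1$, $y_2$ be the $\mathrm L^2$ norms of the parts of $\phi$ of degree $0$, $1$ and $\ge2$, so that $\|\sM\|^2\le\frac34y_1^2$. If $P$ is the projection on the tangent plane, then $u\,|\nabla u|\le u\,|\nabla(\phi-\sM\omega)|+|P\sM^T\phi|$. By the Cauchy-Schwarz inequality,
\[
\I_{1/2}[u]\le\tfrac23\,|\sL-\sM|^2+\sum_{k:\,\ell\ge2}\ell(\ell+1)\,\|\phi_k\|_2^2+\|P\sM^T\phi\|_2^2\,.
\]
It remains to bound the last term by $\frac23\|\sM\|^2+\frac54y_2^2$. We may assume that $\sM\ne0$, and we set $w=\sM^T\phi/\|\sM\|$. Its constant part satisfies $\|Pw_0\|_2^2\le\frac23y_0^2$ and $\|Pw_0-\frac23w_0\|_2^2\le\frac29y_0^2$. Its part of degree one is $\mathsf G\omega$ with $\mathsf G$ symmetric and non-negative, and
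\[
\|P\mathsf G\omega\|_2^2=\tfrac13|\mathsf G|^2-\tfrac1{15}\big(2|\mathsf G|^2+(\operatorname{tr}\mathsf G)^2\big)\le\tfrac25\,y_1^2\,.
\]
Since $P$ preserves parity and $y_0^2+y_1^2+y_2^2=1$, we get
\[
\|Pw\|_2^2\le\tfrac23y_0^2+\tfrac25y_1^2+2\sqrt{\tfrac25\,(y_0^2+y_1^2)}\;y_2+y_2^2\le\tfrac23-\tfrac4{15}y_1^2+\tfrac43y_2\le\tfrac23+\frac{5\,y_2^2}{3\,y_1^2}\,.
\]
Multiplying by $\|\sM\|^2$ concludes the proof.
\end{proof}

\subsection{Scalar interpolation inequalities}

The sharp Hardy-Littlewood-Sobolev inequality \cite{Lieb}, in the form of \cite{Beckner}, states that for $2<r<\infty$
\[
\|u\|_r^2\le\sum_\ell\|u_\ell\|_2^2\,\prod_{i=0}^{\ell-1}\frac{i+2-2/r}{i+2/r}\,.
\]
The ratio of two consecutive increments of these coefficients is $(\ell+2-\frac2r)/(\ell+1+\frac2r)$, so they are concave in $\ell$ if $r\le4$. This gives Beckner's inequality
\begin{equation}\label{Beck}
\|u\|_r^2\le\|u\|_2^2+(r-2)\,\D[u]\,,\qquad2\le r\le4\,.
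\end{equation}

Let $\Theta_t$ be defined by $\Theta_t''(f)=f^{t-2}$ and $\Theta_t(1)=\Theta_t'(1)=0$. We shall use Descartes' rule: a linear combination of real powers has no more positive zeros, counted with multiplicity, than its sequence of coefficients has sign changes.

\begin{lemma}\label{LGN}
Let $2\le q\le\frac83$ and $0\le\theta<1$. Set
\[
\gamma=1-\frac2q\,,\qquad\lambda=1-\theta\,\frac{1-\gamma}{1+\gamma}\,,\qquad\eta(t)=\frac{1-3\gamma t}{1+2\gamma}\,,\qquad G_t=\big(1+\eta(t)\big)\,\Theta_{3/2}-\eta(t)\,\Theta_{1-\gamma}\,.
\]
If $0\le u\in\mathrm H^1(\Sp)$ and $\|u\|_q=1$, then
\[
\frac{q^2}4\int_{\Sp}\frac{u^2\,|\nabla u|^2}{(1-\theta)\,u^2+\theta}\,d\omega\ge\int_{\Sp}G_\lambda(u^q)\,d\omega\,,
\]
with strict inequality unless $u$ is constant.
\end{lemma}

\begin{proof}
Let $f=u^q$ and $\mu=\frac34-\frac\gamma2$.

\medskip\noindent\emph{Step 1.} We claim that
\begin{equation}\label{block}
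\frac14\int_{\Sp}\frac{|\nabla f|^2}{f^{1+\gamma}}\,d\omega\ge\int_{\Sp}B(f)\,d\omega\,,\qquad B(f):=(f-1)\left(\frac{f^\mu-1}\mu-\sqrt f+1\right).
\end{equation}
The argument also covers $q=4$, where \eqref{block} is a spherical Gagliardo-Nirenberg inequality; compare with \cite{WZ}. The left-hand side equals $\frac{q^2}4\|\nabla u\|_2^2$. By symmetrization and density, we may assume that $f$ is a smooth positive function of $x=\frac12(1-\omega_3)\in[0,1]$, so that $|\nabla f|^2=x(1-x)f'^2$. Let
\[
F(x)=\int_0^xf\,,\qquad X=\frac{(F-x)^2}{x(1-x)}\,,\qquad g=\frac{F(1-F)}{x(1-x)}\,.
\]
Completing a square gives $\frac14x(1-x)f^{-1-\gamma}f'^2\ge-(F-x)f^{\mu-1}f'-X\sqrt f$. The first term on the right has the same integral as $(f-1)f^\mu/\mu$. For the second one, a direct computation shows that
\[
(F-x)\,g'=(f-g)(g-1)-(f+g)\,X\,.
\]
Since $(F-x)\sqrt g$ vanishes at $0$ and at $1$, its derivative has integral zero. Hence
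\[
\int_0^1X\sqrt f\le\int_0^1X\,\frac{f+g}{2\sqrt g}=\int_0^1\left(\frac{3f\sqrt g-g^{3/2}}2-\frac{f+g}{2\sqrt g}\right)\le\int_0^1\big(f^{3/2}-f^{1/2}\big)\,,
\]
which proves \eqref{block}.

\medskip\noindent\emph{Step 2.} We have $B\ge G_1$. Indeed, $B-G_1$ vanishes to fourth order at $f=1$. If $\gamma>0$, it is a combination of the powers
\[
0<\tfrac12<\mu<1-\gamma<1<\tfrac32<1+\mu\qquad\text{with signs}\qquad+,\,+,\,-,\,-,\,\pm,\,-,\,+\,;
\]
the constant term is $\frac{2\gamma(1-2\gamma)}{3(1-\gamma)(3-2\gamma)}$. By Descartes' rule, $B>G_1$ for $f\ne1$. The case $\gamma=0$ follows by continuity, and the zeros of $B-G_1$ in $(0,\infty)$ are then isolated by analyticity. In both cases $\int B(f)>\int G_1(f)$ unless $u\in\mathrm H^1$ is constant.

\medskip\noindent\emph{Step 3.} Write $f_t=1+t\,(f-1)$. By concavity,
\[
f^{2\gamma}\big((1-\theta)f^{1-\gamma}+\theta\big)\le f^{2\gamma}f_{1-\theta}^{1-\gamma}\le f_\lambda^{1+\gamma}\,.
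\]
The left-hand side in the lemma is therefore at least $\frac14\int f_\lambda^{-1-\gamma}|\nabla f|^2$. By Steps 1 and 2 applied to $f_\lambda$, it is at least $\lambda^{-2}\int G_1(f_\lambda)$, strictly so unless $u$ is constant.

It now suffices to show that $G_1''(f_\lambda)\ge G_\lambda''(f)$, and to integrate twice from $f=1$. For $t\in[\lambda,1]$, let $g=f_{\lambda/t}$, $\eta=\eta(t)>0$ and $c=3\gamma t/(1+2\gamma)\le\frac12$. Then
\[
t\,\frac d{dt}\,G_t''(g)=\eta\,(1+\gamma)\,g^{-2-\gamma}-\tfrac{1+\eta}2\,g^{-3/2}+\big(c-\eta\,(1+\gamma)\big)\,g^{-1-\gamma}+\big(\tfrac{1+\eta}2-c\big)\,g^{-1/2}\,.
\]
This expression has a double zero at $g=1$, two sign changes and positive extreme coefficients. It is therefore non-negative.
\end{proof}

For $2<p\le4$, we define
\[
\mathsf t:=\min\left\{\frac{p-2}2,\frac p{p+3}\right\}\le\frac47\,,\qquad\varepsilon:=\frac{p+2}{4\,(p-1)}\,,\qquad\mathsf a_\theta:=\frac{4\,(p-3)_+}{3\,(p-2)}\,(1-\varepsilon\,\theta)\,.
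\]
Notice that $\mathsf a_{1/2}\le\frac12$.

\begin{proposition}\label{Pscalar}
Let $2<p\le4$, $0\le\theta<1$, $j\ge1$ and $J=\frac{p-2}p\,(j-1)$. For a nonzero $u\ge0$ in $\mathrm H^1(\Sp)$, let $\mathcal M:=\max_{0\le t\le\mathsf t}\big(t\,\I_\theta[u]+(1-t)\,\D[u]\big)$. Then
\begin{equation}\label{scalar}
\|u\|_2^2+(p-2)\,\mathcal M+J\,\Big(\|u\|_2^2+\frac{\mathsf a_\theta}n\,\D[u]\Big)\ge j^{1-\frac2p}\,\|u\|_p^2\,,
\end{equation}
with strict inequality unless $u$ is constant.
\end{proposition}

\begin{proof}
Let $q=\max\{2,\frac23p\}$ and normalize $\|u\|_q=1$. Set $\tau=\|u\|_p^p\ge1$, $y=1-\|u\|_2^2\in[0,1)$ and $x=\theta y$. By \eqref{Beck}, or its limit $r\to2$ if $q=2$, we have $y\le(q-2)\,\D$ and $\int\Theta_{1-\gamma}(u^q)\le\frac{q^2}2\D$. Lemma \ref{LGN}, applied with $\theta\,(1-y)/(1-x)$ in place of $\theta$, gives
\begin{equation}\label{S32}
\frac2{q^2}\int_{\Sp}\Theta_{3/2}(u^q)\,d\omega\le\frac{(1-x)\,\I_\theta+\eta\,\D}{1+\eta}\,,
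\end{equation}
where $\eta=\eta(\lambda)$ and $\frac{2\gamma}{1+\gamma}\le\lambda\le1$. This inequality is strict unless $u$ is constant.

If $p\le3$, then $y=0$, $\eta=1$ and $\Theta_{p/2}\le(p-2)\,\Theta_{3/2}+(3-p)\,\Theta_1$, as one sees on the second derivatives. Thus $(p-2)\,\mathcal M\ge\frac2p\,(\tau-1)$, and \eqref{scalar} follows from Young's inequality.

Let $p>3$, so that $\gamma=1-\frac3p$. The bounds on $\lambda$ give
\[
c:=\frac{1+\gamma}2\le\frac1{1+\eta}\le\frac{3\,(p-2)}{p+3}\,.
\]
The left-hand side of \eqref{S32} is $6\,(\tau-1)/p^2$. The right-hand side is at most $(1-cx)\,(t\,\I_\theta+(1-t)\,\D)$, where $t=\frac{1-x}{1+\eta-x}$ satisfies $\frac p3\,t\le(p-2)\,\mathsf t$. Since $p-2=q-2+\frac p3$, we obtain
\[
(p-2)\,\mathcal M\ge(q-2)\,\D+\frac p3\,\big(t\,\I_\theta+(1-t)\,\D\big)\ge y+\frac2p\,\frac{\tau-1}{1-cx}\,.
\]
As $\mathsf a_0/n=q-2$, the factor of $J$ in \eqref{scalar} is at least $A:=1-\varepsilon x$. By Young's inequality, $j^{1-2/p}\tau^{2/p}\le\frac{p-2}p\,jA+\frac2p\,\tau A^{-1/n}$. So it is enough to prove that
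\begin{equation}\label{left}
\frac{\tau-1}{1-cx}\ge\tau A^{-1/n}-1-\frac{1-A}n\,.
\end{equation}
Because $n\ge1$, the right-hand side is at most $\tau-1+\frac{1-A}{nA}\,(\tau-A)$. H\"older's inequality gives $\tau\ge(1-y)^{-1/(2\gamma)}$, hence $y\le2\gamma\,(\tau-1)$ and $\tau-A\le(1+2\gamma\varepsilon)(\tau-1)$. Thus \eqref{left} follows from
\[
c\,(1-\varepsilon x)\ge\frac\varepsilon n\,(1+2\gamma\varepsilon)\,(1-cx)\,,
\]
which needs to be checked only at $x=0$ and $x=1$. Notice that $1+2\gamma\varepsilon=\frac32-\frac3{p(p-1)}\le\min\{\frac54,\frac{2p-3}3\}$. At $x=0$, the inequality $\frac{5\varepsilon}{4n}\le c$ is equivalent to $(p-4)(5p^2-12p+12)\le0$. At $x=1$, we have $\frac c{1-c}=\frac{2p-3}3$ and $\frac\varepsilon{n(1-\varepsilon)}=\frac{p+2}6\le1$.
\end{proof}

\subsection{The zero mode at a threshold}

Let $2<p\le4$. We speak of \emph{Case I} if $\alpha=\alpha_-(p)$ and of \emph{Case II} if $\alpha=\alpha_+(p)$. The off-diagonal entries of $\mathsf H_{\alpha,p}$ are negative, so its kernel is spanned by a pair of positive even functions. We write them as $\sqrt{c_\pm}\,u_\star w_\pm$. With $\mathcal Lw:=-w''+2nz\,w'$, the equation reads
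\begin{equation}\label{zero}
\mathcal Lw_\pm+\lambda_\pm w_\pm=Nz'\,h\,,\qquad h:=c_+w_++c_-w_-\,.
\end{equation}
To any odd function $\varrho_k$ we associate the even functions $\kappa_k$ and $a_k$ defined by
\begin{equation}\label{Ric}
Nz'\,\kappa_k=\lambda_k+\varrho_k'-\varrho_k^2-2nz\,\varrho_k\,,\qquad a_k=\varrho_k'/z'\,.
\end{equation}
For the modes of degree one we take $\varrho_\pm=-w_\pm'/w_\pm$. Then $\kappa_\pm=h/w_\pm$, so that \eqref{adm} \emph{holds for every $s$}. This is how linear stability enters the proof. The following lemma is proved in the Appendix.

\begin{lemma}\label{Lzero}
The functions $\varrho_\pm$ are bounded, and $a_\pm\le2\kappa_\pm$. In Case II, we have $\kappa_+<1$ and $a_\pm\ge\mathsf a_{1/2}$. In Case I, we have $\vartheta:=1-1/\kappa_+\in(0,1)$, $|\varrho_-|\le|\varrho_+|$, $a_\pm\ge\mathsf a_{\vartheta^2}\,\kappa_\pm$ and, with $\nu$ as in Lemma \ref{LI},
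\begin{equation}\label{high}
\frac{n^2}{b^2}-\varrho_+^2\ge\frac{\mathsf t}{2\nu}\,Nz'\,.
\end{equation}
\end{lemma}

\section{Proofs}\label{S3}

\subsection{Explicit ranges}\label{S31}

We first prove Theorem \ref{T2}. Lemma \ref{Lzero} is not used here.

\medskip\noindent\emph{Step 1 -- Symmetry.} We have $\langle\phi,(L^2-2\alpha K)\,\phi\rangle\ge\nu_0\,\|\nabla|\phi|\|_2^2$ on $\Sp$ in two cases. If $|\alpha|<\frac12$, it holds with $\nu_0=1-4\alpha^2$ by \eqref{Kcrude}. If $\frac12<\alpha<1$, it holds with $\nu_0=1-\alpha$, because $L^2-2\alpha K=(1-\alpha)L^2+\alpha K(K-1)$ and $K(K-1)\ge0$. Hence, with $u=|\phi|$,
\[
\mathcal E[\phi]\ge\iint_{\R\times\Sp}\Big(|\partial_su|^2+\frac{n^2\nu_0}{b^2}\,|\nabla_\omega u|^2+n^2u^2\Big)\,ds\,d\omega\,.
\]
By \cite{DEL}, if $2<p<6$ and $0<\Lambda_0\le8/(p^2-4)$, the minimum of $\iint(|\partial_su|^2+|\nabla_\omega u|^2+\Lambda_0u^2)$ at fixed $\mathrm L^p$ norm is achieved by a function of $s$ alone. After a rescaling of $s$, this gives $\mathcal C_{\alpha,p}=\mathcal C_{\alpha,p}^\star$ whenever $(p^2-4)\,b^2\le8\nu_0$. This condition is \eqref{sym}.

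\medskip\noindent\emph{Step 2 -- Symmetry breaking.} Let $|\chi|=1$ and $Y=\sqrt3\,\omega_3$. On spinors of degree one, the two spectral projections of $K$ are $\Pi_+=\frac13(2+K)$ and $\Pi_-=\frac13(1-K)$. Since $\operatorname{Re}\langle\chi,K(Y\chi)\rangle=0$ pointwise, the spinors $\eta_\pm=c_\pm^{-1/2}\,\Pi_\pm(Y\chi)$ are orthonormal and $\operatorname{Re}\langle\chi,\eta_\pm\rangle=\sqrt{c_\pm}\,Y$. By \eqref{EL}, the second variation at $u_\star\chi$ in the direction $y_+(s)\,\eta_++y_-(s)\,\eta_-$ is a positive multiple of
\[
\int_\R\Big(\sum_\pm\big(y_\pm'^2+(n^2+\lambda_\pm-n(n+1)z')\,y_\pm^2\big)-Nz'\,\big(\sqrt{c_+}\,y_++\sqrt{c_-}\,y_-\big)^2\Big)\,ds\,.
\]
This is the quadratic form of $\mathsf H_{\alpha,p}$, so $\psi_\star$ is unstable if $\alpha\notin[\alpha_-(p),\alpha_+(p)]$. Following the ansatz of \cite{BDELL}, take $y_\pm=(\sqrt{c_\pm}\pm\zeta\sqrt{c_\mp})\,u_\star^{p/2}$. The form, divided by $\int u_\star^p$, equals
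\[
\frac{n^2}{b^2}\,\big(2-4\sqrt2\,\alpha\zeta+(2+2\alpha)\,\zeta^2\big)-(2n+1)+\frac{\zeta^2}{N+1}\,.
\]
Its minimum over $\zeta\in\R$ is negative exactly when \eqref{break} holds.\qed

\subsection{The optimal symmetry range}

We prove Theorem \ref{T1}. Symmetry breaking is contained in Theorem \ref{T2}. For $k\ne0$, the number $\lambda_k$ is strictly decreasing in $|b|$, both for $0<b<1$ and for $-\frac12<b<0$. By \eqref{E}, it is therefore enough to treat the two thresholds.

\medskip\noindent\emph{Step 1 -- Extension of the zero mode to all degrees.} Let $\varrho_0=0$, so that $\kappa_0=a_0=0$. We construct bounded odd functions $\varrho_k$, with $\kappa_k>0$ and $0\le a_k\le2\kappa_k$ for $k\ne0$, such that the following holds. At each $s\in\R$ there is a $\theta\in[0,1)$ such that, for all nonzero $\phi\in\mathrm H^1(\Sp,\C^2)$ and $u=|\phi|$,
\begin{equation}\label{P}
\sum_k\kappa_k\,\|\phi_k\|_2^2\ge\max_{0\le t\le\mathsf t}\big(t\,\I_\theta[u]+(1-t)\,\D[u]\big)\,,\qquad\sum_ka_k\,\|\phi_k\|_2^2\ge\mathsf a_\theta\,\D[u]\,.
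\end{equation}

In Case I, take $\varrho_k=\ell^+\varrho_++\ell^-\varrho_-$ and $\theta=\vartheta^2$. We have
\[
\lambda_k=\ell^+\lambda_++\ell^-\lambda_-+\frac{n^2}{b^2}\,\ell(\ell-1)\,,\qquad\varrho_k^2\le\ell^+\varrho_+^2+\ell^-\varrho_-^2+\ell(\ell-1)\,\varrho_+^2\,,
\]
where the second relation follows from the Cauchy-Schwarz inequality and $|\varrho_-|\le|\varrho_+|$. By \eqref{Ric} and \eqref{high},
\[
\kappa_k\ge\ell^+\kappa_++\ell^-\kappa_-+\mathsf t\,\frac{\ell(\ell-1)}{2\nu}\,,\qquad a_k=\ell^+a_++\ell^-a_-\,.
\]
The required properties now follow from Lemmas \ref{Lball}, \ref{LI} and \ref{Lzero}.

In Case II, take $\theta=\frac12$ and $\varrho_k=d_k\,z$ for $\ell\ge2$. Then $a_k=d_k$ and $\kappa_k=d_k\,\big(1+(d_k-1)/N\big)$. Here $d_\ell=\ell\,d_++2n\,(\ell-1)$ and $d_{-\ell-1}\ge d_{\ell+1}$. We have $n\ge1$, and $d_+\ge\frac23$ by \eqref{mono} below. Hence $\ell\le a_k\le\kappa_k$ and, for $\ell\ge2$,
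\[
\kappa_\ell\ge\tfrac14\big(\tfrac83\ell-2\big)\big(\tfrac83\ell+1\big)\ge\tfrac47\big(\ell^2+\ell+\tfrac54\big)+\tfrac37\,\ell\,,\qquad\kappa_{-\ell-1}\ge\kappa_{\ell+1}\ge\ell^2+\ell+\tfrac54\ge3\ell+1\,.
\]
Since $\mathsf t\le\frac47$, Lemma \ref{LII} gives the first inequality in \eqref{P}. The second one follows from $a_k\ge\mathsf a_{1/2}\,\ell$ and from Lemma \ref{Lball} applied with the pair $(1,1)$.

\medskip\noindent\emph{Step 2 -- The inequality on the sphere.} Let $j>0$ and $J=\frac{p-2}p\,(j-1)$. We claim that
\begin{equation}\label{slice}
\sum_k\Big(1+J+(p-2)\,\kappa_k+\frac Jn\,a_k\Big)\,\|\phi_k\|_2^2\ge j^{1-\frac2p}\,\|\phi\|_p^2\,,
\end{equation}
and that equality for some $\phi\ne0$ forces $\phi=\phi_0$ and $j=1$.

For $j\ge1$, the inequality follows from \eqref{P} and Proposition \ref{Pscalar}. In case of equality, $|\phi|$ is constant. Since $1+J\ge j^{1-2/p}$, with equality only if $j=1$, we then get $j=1$ and $\kappa_k\phi_k=0$ for all $k$.

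For $j<1$, we use $a_k\le2\kappa_k$, \eqref{P} and \eqref{Beck}. The left-hand side of \eqref{slice} is at least
\[
(1+J)\,\big(\|u\|_2^2+(p-2)\,\D[u]\big)\ge(1+J)\,\|u\|_p^2>j^{1-\frac2p}\,\|u\|_p^2\,.
\]

\medskip\noindent\emph{Step 3 -- The change of variable.} Let $\phi\in\mathrm H^1(\R\times\Sp,\C^2)$, normalized by $\iint|\phi|^p=\int u_\star^p$. Define $\hat s=\hat s(s)$ by
\[
\int_{-\infty}^{\hat s}u_\star^p=\int_{-\infty}^s\|\phi(s',\cdot)\|_p^p\,ds'\,.
\]
This function is finite on an open interval $I$. The spinor $\phi$ vanishes outside $I$ and tends to $0$ in $\mathrm L^2(\Sp)$ at both ends of $I$. On $I$, the function $\hat s$ is locally absolutely continuous, with derivative
\[
j=\|\phi(s,\cdot)\|_p^p\,/\,u_\star^p(\hat s)\,.
\]
The functions $r_k=nz+\varrho_k$ are bounded and increasing. Expanding $\int_I\|\partial_s\phi_k+r_k(\hat s)\,\phi_k\|_2^2\,ds\ge0$ and integrating by parts, we find
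\begin{equation}\label{square}
\int_I\|\partial_s\phi_k\|_2^2\,ds\ge\int_I\big(j\,r_k'(\hat s)-r_k^2(\hat s)\big)\,\|\phi_k\|_2^2\,ds\,.
\end{equation}
By \eqref{Ric},
\[
n^2+\lambda_k+j\,r_k'-r_k^2=n\,(n+1)\,z'\,\Big(1+J+(p-2)\,\kappa_k+\frac Jn\,a_k\Big)\ge0\,.
\]
We sum over $k$ and apply \eqref{slice} at the point $\hat s$. Since $z'(\hat s)\,j^{1-2/p}=\|\phi\|_p^{p-2}$, we obtain
\[
\mathcal E[\phi]\ge n\,(n+1)\int_I\|\phi\|_p^p\,ds=n\,(n+1)\int_\R u_\star^p\,ds=\mathcal E[u_\star\chi]\,,\qquad|\chi|=1\,.
\]
Thus $\mathcal C_{\alpha,p}=\mathcal C_{\alpha,p}^\star$.

\medskip\noindent\emph{Step 4 -- The equality case.} If $\phi$ is an optimizer, Step 2 shows that $\phi=\phi_0$ and that $j=1$ almost everywhere on $\{\phi\ne0\}$. Equality in \eqref{square} gives $\phi_0'=-n\,z(\hat s)\,\phi_0$, so $\phi_0$ has no zero in $I$. Hence $\hat s=s-s_0$ for some $s_0$, $I=\R$, and $\phi=u_\star(s-s_0)\,\chi$.\qed

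\subsection{Spectral estimates}

By H\"older's inequality,
\[
\int_{\R^3}V|\Psi|^2\,dx\le\left(\int_{\R^3}|V|^r|x|^{2r-3}\,dx\right)^{1/r}\left(\int_{\R^3}\frac{|\psi|^p}{|x|^{\beta p}}\,dx\right)^{2/p}.
\]
For $\Psi\ne0$, equality holds if and only if $V$ is a non-negative multiple of $|x|^{p/2-3}|\Psi|^{p-2}$. Corollary \ref{C3} thus follows from Theorem \ref{T1}.\qed

\appendix
\section{Appendix: proof of Lemma \ref{Lzero}}

In Case I, Section \ref{S31} gives $b\ge32/(p^2+28)>\frac57$. We call \emph{slow} ($\rs$) the mode of degree one with the smaller $d_k$, we call \emph{fast} ($\rf$) the other one, and we write $d=d_\rs>0$. In Case II, $\rs=+$. In Case I, $\rs=-$ and
\[
d=2n\,\Big(\frac1b-1\Big)\,,\qquad d_\rf=\frac nb=n+\frac d2\,.
\]
We work on $s>0$ and set
\[
m_\pm=\frac{\varrho_\pm}z\,,\qquad m_*=-\frac{h'}{zh}=\sum_\pm\frac{c_\pm}{\kappa_\pm}\,m_\pm\,,\qquad e_\pm=\frac{a_\pm}{\kappa_\pm}\,.
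\]

\subsection{First derivatives}

We claim that $\kappa_\rs\in(c_\rs,1)$ is non-increasing, that $\kappa_\rf>1$ is non-decreasing, and that
\begin{equation}\label{mono}
c_\rs\le d\le m_\rs\le m_*\le m_\rf\le d_\rf\,,\qquad m_*\le1\,.
\end{equation}
Let $v_1,v_2$ be positive even functions with $u_\star v_i\in\mathrm H^2(\R)$ and $\mathcal Lv_i=P_iv_i$. The Wronskian $u_\star^2v_2^2\,(v_1/v_2)'$ vanishes at $0$ and at infinity, and its derivative is $u_\star^2v_1v_2\,(P_2-P_1)$. So $v_1/v_2$ is non-decreasing if $P_2-P_1$ has the sign of a non-increasing function.

The operator $\mathcal L$ is non-negative on $\mathrm L^2(u_\star^2ds)$, and $(\mathcal L+\lambda_\rs)(w_\rs-w_\rf)=(\lambda_\rf-\lambda_\rs)\,w_\rf>0$. Hence $\xi:=w_\rf/w_\rs<1$. For $(v_1,v_2)=(w_\rf,w_\rs)$,
\[
P_2-P_1=\lambda_\rf-\lambda_\rs-Nz'\,(c_\rs+c_\rf\,\xi)\,(1/\xi-1)\,.
\]
This function would be increasing on any component of $\{\xi'>0\}$. That is impossible, because the Wronskian is positive on such a component and vanishes at its ends. Thus $\xi'\le0$, which gives the claims on $\kappa_\rs=c_\rs+c_\rf\,\xi$ and on $\kappa_\rf$, as well as $m_\rs\le m_*\le m_\rf$.

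Next, $\mathcal L\sech^t=\big(t\,(t+N-1)\,z'-\Lambda(t)\big)\sech^t$. For the pairs $(\sech^d,w_\rs)$, $(w_\rf,\sech^{d_\rf})$ and $(h,\sech)$, the difference $P_2-P_1$ is, respectively,
\[
z'\big(N\kappa_\rs-d\,(d+N-1)\big)\,,\qquad z'\big(d_\rf\,(d_\rf+N-1)-N\kappa_\rf\big)\,,\qquad\lambda_\rs+\frac{c_\rf}{\kappa_\rf}\,(\lambda_\rf-\lambda_\rs)-N+1\,.
\]
This gives $m_\rs\ge d$, $m_\rf\le d_\rf$ and $m_*\le1$. The first difference cannot be everywhere positive, so $d\,(d+N-1)\ge Nc_\rs$. Since $d\le1$, we get $d\ge c_\rs$, and \eqref{mono} is proved.

At $s=0$, \eqref{Ric} reads $N\kappa_\pm=\lambda_\pm+m_\pm$. By monotonicity,
\begin{equation}\label{kap}
N\kappa_\rs\le\Lambda(d)+1=Nd+(1-d)^2\,,\qquad N\kappa_\rf\ge\lambda_\rf+d\,.
\end{equation}
In Case I, $\lambda_\rf+d\ge3n^2+\frac23n+\frac13\ge nN$, because $d\ge\frac13$ and $n\ge1$. Therefore
\begin{equation}\label{theta}
\vartheta\ge1-\frac1n=\frac{4-p}2\,.
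\end{equation}

\subsection{Second derivatives}

We have $\kappa'=z\,(m-m_*)\,\kappa$ for each of the two modes. Differentiating \eqref{Ric} gives
\begin{align}
a'/z&=(N+2m)\,a+2nm-N\kappa\,(2+m_*-m)\,,\label{eqa}\\
e'/z&=(N+m+m_*)\,e+2nm/\kappa-N\,(2+m_*-m)=:\mathcal R(e)\,.\label{eqe}
\end{align}
By \eqref{Ric} and \eqref{mono}, $|e|\le C\cosh^2s$ and $a\ge-C\cosh^2s$. We shall use the following principle.
\begin{center}
$(*)$\quad\emph{If $g\ge-C\cosh^2s$, and $g'\le Nz\,g$ wherever $g<0$, then $g\ge0$.}
\end{center}
Indeed, a negative value would force $g\le-c\cosh^Ns$ from there on, and $N>2$. In particular, for a constant $c$, we have $e\le c$ if $\mathcal R(c)\ge0$ everywhere, and $e\ge c$ if $\mathcal R(c)\le0$ everywhere.

\subsubsection*{$\bullet$ Upper bounds}
For the fast mode, \eqref{mono} gives $\mathcal R(2N/(N+2d))\ge0$, so
\begin{equation}\label{ef}
e_\rf\le\frac{2N}{N+2d}<2\,.
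\end{equation}
For the slow mode, $\mathcal R(2)\ge2n\,(d+d/\kappa_\rs-1)$. By \eqref{kap}, this is non-negative if $Nd^2\ge(1-d)^3$, which holds since $d\ge\frac13$ and $N\ge4$. Hence $a_\pm\le2\kappa_\pm$.

\subsubsection*{$\bullet$ Lower bounds in Case II, and in Case I for $p\le3$}
Let $c=0$ if $p\le3$ and $c=\frac12$ otherwise. We show that $a_\pm\ge c$, starting with the slow mode.

In Case II, $(N+2m_\rs)\,c+2nm_\rs-2N\kappa_\rs\le(N+2)\,c-2-\frac N3\le0$, because $N<6$ when $p>3$. So \eqref{eqa} and $(*)$ give $a_\rs\ge c$.

In Case I with $p\le3$, we have $\kappa_\rs(0)\le\frac12$ by \eqref{theta}. Since $m_*-m_\rs\le\frac23$, we also have $\kappa_\rs\ge\kappa_\rs(0)\,(1-z^2)^{1/3}$. At a point where $a_\rs<0$, \eqref{Ric} then gives
\[
z^2\Lambda(m_\rs)\le\lambda_\rs-Nz'\kappa_\rs\le N\kappa_\rs(0)\,\big(1-(1-z^2)^{4/3}\big)\le\tfrac23Nz^2\,.
\]
At such a point $2nm_\rs\le\frac23N\le2N\kappa_\rs$, and $(*)$ gives $a_\rs\ge0$.

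For the fast mode, let $\Delta=m_\rf-m_\rs\ge0$ and write \eqref{eqa} as
\[
\frac{a_\rf'}z=(N+2m_\rf)(a_\rf-c)+N\kappa_\rf\,(S-2)\,,\qquad S:=\Delta+\frac1{\kappa_\rf}\Big(c+\frac2N\,(c+n)\,m_\rf-c_\rf\,\Delta\Big)\,.
\]
In the cases at hand $c_\rf\le\frac2p=\frac{2n}N$, so $S$ is non-decreasing in each of the quantities $\Delta$, $m_\rf$ and $1/\kappa_\rf$. Consider a component of $\{a_\rf<c\}$. Its left end is positive, since $a_\rf(0)=m_\rf(0)\ge d>c$. At that end $a_\rf'\le0$, so $S\le2$. On the component, the relation $z\,m'=z'\,(a-m)$ and the bounds $a_\rf<c\le\min\{a_\rs,m_\rf\}$ show that $m_\rf$ and $\Delta$ are non-increasing. The same is true of $1/\kappa_\rf$. Hence $S\le2$ on the component, and $(*)$ gives $a_\rf\ge c$.

\subsubsection*{$\bullet$ Lower bounds in Case I for $3<p\le4$}
For the slow mode, let
\[
\underline e:=\frac{2N-2n/\kappa_\rs}{N+2}=1-\frac{2\vartheta}{p-1}\ge0\,.
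\]
Since $m_\rs\le m_*\le1$ and $1/\kappa_\rs\le3<N$, we have
\[
\mathcal R(\underline e)\le-N\,(m_*-m_\rs)\le-\frac{2n\,(m_*-m_\rs)}{(N+2)\,\kappa_\rs}=\frac{\underline e'}z\,.
\]
Thus $e_\rs\ge\underline e$ by $(*)$. The function $\vartheta\mapsto\underline e-\mathsf a_{\vartheta^2}$ is convex and vanishes at $\vartheta=1$, where its derivative has the sign of $p-4$. Therefore $e_\rs\ge\mathsf a_{\vartheta^2}$.

For the fast mode we show that $\mathcal R(\mathsf a_0)\le0$, which gives $e_\rf\ge\mathsf a_0\ge\mathsf a_{\vartheta^2}$. We use $m_\rf\le\frac nb$ and $m_\rf-m_*=\frac13(1+2\vartheta)\,\Delta\le\frac n{3b}\,(1+2\vartheta)(2b-1)$. It is then enough to check that
\[
3p^2b-12\,(p-3)-(p+6)(1+2\vartheta)(2b-1)-18\,(1-\vartheta)\ge0\,.
\]
The left-hand side is affine in $b\in[\frac57,1]$ and in $\vartheta\in[\frac{4-p}2,1]$. Its values at the four corners are
\[
\tfrac{18}7\,(p-4)^2\,,\qquad4\,(p-2)(p-3)\,,\qquad\tfrac37\,(5p^2-31p+66)\,,\qquad3\,(p-2)(p-3)\,,
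\]
and they are all non-negative.

\subsection{The estimate for the higher modes}

It remains to prove \eqref{high} in Case I. Since $z\ge\varrho_+/d_\rf$ and $n=b\,d_\rf$, \eqref{Ric} gives
\[
z'\kappa_+\,(N-e_+)=d_\rf^2-\varrho_+^2+2n\,(d_\rf-z\varrho_+)\le(1+2b)\,(d_\rf^2-\varrho_+^2)\,.
\]
By \eqref{ef} and the definition of $\nu$, it is enough to show that
\begin{equation}\label{last}
\frac{n+d}{n+1+d}\cdot\frac{1+2\vartheta}{1+\vartheta}\ge\mathsf t\,\Big(\frac12+b\Big)\,.
\end{equation}
If $p\le3$, then $n\ge2$ and $\vartheta\ge\frac12$. The left-hand side is at least $\frac89$ and the right-hand side is at most $\frac34$.

If $p>3$, then $\mathsf t=N/(5n+2)$ and $b=2n/(2n+d)$, while $1+2\vartheta\ge N/(\Lambda(d)+1)$ by \eqref{kap}. So \eqref{last} follows from
\[
4\cdot\frac{n+d}{n+1+d}\cdot\frac{5n+2}{2\,(1+d)\,n+3+d^2}\cdot\frac{2n+d}{6n+d}\ge1\qquad\text{for }n\ge1\,,\quad\tfrac13\le d\le1\,.
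\]
At $n=1$ this is equivalent to $(1-d)(d^2+9d-2)\ge0$, which is true. The logarithmic derivatives in $n$ of the three fractions are at least $\frac1{6n^2}$, $\frac3{14n^2}$ and $-\frac1{3n^2}$. Their sum is positive, so the inequality holds for all $n\ge1$. This completes the proof of Lemma \ref{Lzero}.\qed

\end{document}
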